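\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1:}]}{\qed\end{trivlist}}

\title[Andrews' second theorem for overpartitions]{A short proof of Dousse's generalisation of a second partition theorem of Andrews}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the late 1960s, Andrews placed Schur's partition theorem in two infinite families of identities, and Dousse later extended both families to overpartitions. Her proofs rest on equations of order $r$, where $r$ is the number of residue classes involved, and on an induction on $r$. We give a short proof of her second theorem. Two elementary bijections show that the generating function satisfies a $q$-difference equation of order one in the variable $d$ which counts the non-overlined parts, and its value at $d=-1$ is immediate. Andrews' theorem is obtained along the way.
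\end{abstract}

\maketitle

\section{Introduction}
A partition of $n$ is a way of writing $n$ as a sum $\lambda_1+\cdots+\lambda_s$ of positive integers with $\lambda_1\geq\cdots\geq\lambda_s$. If we are also free to overline the first part of each size, we speak of an overpartition. Thus $3$ has eight overpartitions: $3$, $\ov{3}$, $2+1$, $\ov{2}+1$, $2+\ov{1}$, $\ov{2}+\ov{1}$, $1+1+1$ and $\ov{1}+1+1$.

The identities considered here descend from a theorem of Schur~\cite{Schur}.

\begin{theorem}[Schur]
\label{schur}
Every $n$ has as many partitions into distinct parts not divisible by $3$ as it has partitions in which any two parts differ by at least $3$ and any two multiples of $3$ differ by at least $6$.
\end{theorem}

Among its many proofs are those of Andrews~\cite{Andrews67} by recurrences, of Bressoud~\cite{Bressoud} by a bijection, and of Alladi and Gordon~\cite{AG} by weighted words. Lovejoy~\cite{Lovejoy} found a version for overpartitions, and Andrews~\cite{Andrews68,Andrews69} found two generalisations to any number of residue classes.

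We use Andrews' notation. Fix a set $A=\{a(1),\dots,a(r)\}$ of positive integers and an integer $N$ such that
\begin{equation}
\label{hyp}
a(1)+\cdots+a(j-1)<a(j)\quad (1\leq j\leq r),\qquad a(1)+\cdots+a(r)\leq N.
\end{equation}
The non-empty subsets of $A$ then have distinct sums, which form a set $A'\subseteq\{1,\dots,N\}$. If $\alpha\in A'$ is the sum of the subset $S$, put $w(\alpha)=|S|$ and $v(\alpha)=\min S$. Write $\beta_N(m)$ for the element of $\{1,\dots,N\}$ congruent to $m$ modulo $N$. Finally, $-A_N$ (resp.\ $-A'_N$) is the set of positive integers $m$ such that $\beta_N(-m)$ lies in $A$ (resp.\ $A'$).

Dousse~\cite{Dousse2} proved the following.

\begin{theorem}[Dousse]
\label{main}
Among the overpartitions of $n$ with $k$ non-overlined parts, let $F(-A_N;k,n)$ count those with all parts in $-A_N$, and let $G(-A'_N;k,n)$ count those $\lambda_1+\cdots+\lambda_s$ with all parts in $-A'_N$ which satisfy
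\begin{equation}
\label{diff}
\lambda_i-\lambda_{i+1}\geq N\bigl(w(\beta_N(-\lambda_i))-1+\chi_{i+1}\bigr)+v(\beta_N(-\lambda_i))-\beta_N(-\lambda_i)
\end{equation}
for $1\leq i<s$, and
\begin{equation}
\label{small}
\lambda_s\geq N\bigl(w(\beta_N(-\lambda_s))-1\bigr).
\end{equation}
Here $\chi_i$ is $1$ if $\lambda_i$ is overlined and $0$ if it is not. Then $F(-A_N;k,n)=G(-A'_N;k,n)$ for all $k,n\geq0$.
\end{theorem}

This is Theorem~1.6 in the January 2015 preprint version of~\cite{Dousse2}, where the difference condition is misprinted. Condition~\eqref{diff} is the one used in the proof there (see Lemma~2.1 of that paper), and the one given when the theorem is restated in~\cite{Dousse3}.

The case $k=0$ is Andrews' second theorem~\cite{Andrews68}. The choice $N=3$, $A=\{1,2\}$ gives Lovejoy's theorem, and Theorem~\ref{schur} if moreover $k=0$. For an example, take $N=7$, $A=\{1,2,4\}$ and $n=11$. Then $F$ counts all overpartitions with underlying partition $6+5$ or $5+3+3$, while $G$ counts $11$, $8+3$, $6+5$ and $5+3+3$, each with or without an overline on its first part. On both sides the numbers for $k=0,1,2,3$ are $1,3,3,1$.

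We know of two proofs of Theorem~\ref{main}, both due to Dousse. In~\cite{Dousse2} she bounds the largest part, derives a recurrence of order $r$, and lowers $r$ through a chain of transformations and $q$-binomial identities. In~\cite{Dousse3} she deduces it from a theorem on coloured overpartitions, whose proof adapts the similar induction of~\cite{Dousse1}. Corteel and Lovejoy~\cite{CL} had earlier proved the case $k=0$ by iterating a bijection of Alladi and Gordon. Velenik~\cite{Velenik} has extended their method to a related overpartition identity, in which the product has one infinite factor in the denominator instead of $r$.

Our proof needs no induction on $r$, no $q$-binomial coefficients and no previously known case. Let
\[
g(d):=\sum_{k,n\geq0}G(-A'_N;k,n)\,d^kq^n\in\Z[d][[q]].
\]
Apart from one trivial case, we show that
\begin{equation}
\label{qdiff}
g(dq^N)=g(d)\prod_{j=1}^r\bigl(1-dq^{N-a(j)}\bigr)
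\end{equation}
and that $g(-1)=1$. These two facts determine $g$.

Several ingredients are borrowed. The notation~\eqref{decomp} below is the dictionary between integers and coloured parts used in~\cite{AG,CL,Dousse3}. Sorting by the smallest part is a standard device which Andrews used for his theorems, and the freedom to overline the largest part already serves in~\cite[Lemma~2.1]{Dousse2}. The final iteration is that of the classical proof of the $q$-binomial theorem~\cite[Section~1.3]{GR}. What we believe to be new is the use of an equation in $d$, together with the two bijections which prove it.

Section~\ref{sec:eq} establishes~\eqref{qdiff}, and Section~\ref{sec:eval} solves it. Throughout, $(a;q)_m:=\prod_{i=0}^{m-1}(1-aq^i)$, where $m$ may be infinite.

\section{The $q$-difference equation}
\label{sec:eq}
If $a(r)=N$, then $r=1$ and both sides of Theorem~\ref{main} count all overpartitions into multiples of $N$. From now on we therefore assume that $a(r)<N$.

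Let $X$ be the set of integers $x$, of either sign, with $\beta_N(-x)\in A'$. Each $x\in X$ can be written in exactly one way as
\begin{equation}
\label{decomp}
x=h(x)+\sum_{a\in S(x)}(N-a),\qquad h(x)\in N\Z,\quad \emptyset\neq S(x)\subseteq A,
\end{equation}
and $\beta_N(-x)$ is the sum of the elements of $S(x)$. Put
\[
b(x):=h(x)+N-\min S(x).
\]
Since $h(x)=x+\beta_N(-x)-N|S(x)|$, condition~\eqref{diff} reads
\begin{equation}
\label{C1}
\lambda_{i+1}+N\chi_{i+1}\leq b(\lambda_i)\qquad(1\leq i<s).
\end{equation}
Condition~\eqref{small} reads $h(\lambda_s)\geq\beta_N(-\lambda_s)-N$. The right-hand side lies in $(-N,0]$, so this is equivalent to
\begin{equation}
\label{C2}
h(\lambda_s)\geq0.
\end{equation}

A \emph{word} is a finite sequence of elements of $X$, called its parts, each of which may be overlined. It is \emph{admissible} if it is empty or satisfies~\eqref{C1} and~\eqref{C2}. As $b(x)\leq x$, condition~\eqref{C1} forces $\lambda_i\geq\lambda_{i+1}$, strictly if $\lambda_{i+1}$ is overlined, and~\eqref{C2} forces $\lambda_s>0$. So admissible words are automatically overpartitions, and their generating function is $g(d)$.

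We say that a non-empty admissible word has \emph{type $j$} if
\[
\lambda_s\text{ is not overlined},\qquad h(\lambda_s)=0,\qquad \min S(\lambda_s)=a(j).
\]
All other admissible words have \emph{type $0$}. For $0\leq j\leq r$, let $\G_j$ be the set of admissible words of type at most $j$, and let $g_j(d)$ be its generating function. In particular $g_r=g$.

\begin{lemma}
\label{rotate}
We have $g_0(d)=g(dq^N)$.
\end{lemma}

\begin{proof}
Given a word $\lambda$, move each overline one place to the left, cyclically, and then add $N$ to each part which is now non-overlined. The new word $\lambda'$ is given by
\[
\chi'_i=\chi_{i+1},\qquad \lambda'_i=\lambda_i+N(1-\chi'_i)\qquad(1\leq i\leq s),
\]
where $\chi_{s+1}:=\chi_1$; the empty word is fixed. This is a bijection from the set of all words to itself. It preserves the number $k$ of non-overlined parts and increases the sum of the parts by $kN$. For $i<s$,
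\[
b(\lambda'_i)-\lambda'_{i+1}-N\chi'_{i+1}
=\bigl(b(\lambda_i)+N-N\chi_{i+1}\bigr)-(\lambda_{i+1}+N)
=b(\lambda_i)-\lambda_{i+1}-N\chi_{i+1},
\]
so $\lambda'$ satisfies~\eqref{C1} if and only if $\lambda$ does. Moreover $h(\lambda_s)\geq0$ if and only if $h(\lambda'_s)\geq N(1-\chi'_s)$, that is, $h(\lambda'_s)\geq0$ with strict inequality when $\lambda'_s$ is not overlined. Hence $\lambda$ is admissible if and only if $\lambda'\in\G_0$.
\end{proof}

\begin{lemma}
\label{insert}
For $1\leq j\leq r$, we have $g_j(d)-g_{j-1}(d)=dq^{N-a(j)}g_j(d)$.
\end{lemma}

\begin{proof}
Put $a=a(j)$, and call $x\in X$ \emph{critical} if $h(x)=0$ and $\min S(x)>a$. Thus $\G_j$ consists of the admissible words which do not end in a non-overlined critical part. Transform $\mu\in\G_j$ as follows.
\begin{itemize}
\item[(i)] If $\mu$ does not end in a critical part, append a non-overlined part $N-a$.
\item[(ii)] If $\mu$ ends in a critical part, necessarily overlined, add $N-a$ to this part and erase its overline.
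\end{itemize}
Each rule creates one more non-overlined part and increases the sum by $N-a$. It suffices to show that (i) is a bijection onto the words $\lambda$ of type $j$ with $|S(\lambda_s)|=1$, and (ii) a bijection onto those with $|S(\lambda_s)|\geq2$.

The words of type $j$ with $|S(\lambda_s)|=1$ are the admissible words ending in a non-overlined $N-a$. The one with a single part comes from the empty word. If $\mu$ is any word with last part $x$, then appending $N-a$ gives an admissible word if and only if $\mu$ satisfies~\eqref{C1} and $N-a\leq b(x)$. The last inequality is
\[
h(x)\geq\min S(x)-a.
\]
Its right-hand side lies in $(-N,N)$, so it holds exactly when $h(x)\geq0$ and $x$ is not critical. This settles (i).

By~\eqref{decomp}, adding $N-a$ to a critical $x$ adjoins $a$ to $S(x)$ and keeps $h$ equal to $0$. This is a bijection from the critical integers to the $y\in X$ with $h(y)=0$, $\min S(y)=a$ and $|S(y)|\geq2$. It remains to check that a part $z$ can be followed by the overlined part $x$ if and only if it can be followed by the non-overlined part $x+N-a$, that is,
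\[
x+N\leq b(z)\iff x+N-a\leq b(z).
\]
If this failed, we would have $b(z)=x+N-e$ with $1\leq e\leq a$. Let $\alpha=\beta_N(-x)$ and $a(\ell)=\max S(x)$. As $a<\min S(x)$,
\[
a(\ell)<\alpha+e\leq\alpha+a\leq a(1)+\cdots+a(\ell)\leq N.
\]
By~\eqref{hyp}, it follows that $\alpha+e\notin A$. But $\alpha+e=\beta_N(-b(z))=\min S(z)\in A$, a contradiction. This settles (ii).
\end{proof}

For example, let $N=7$ and $A=\{1,2,4\}$. The map of Lemma~\ref{rotate} sends $\ov{20}+11+5$ to $27+18+\ov{5}$. The map of Lemma~\ref{insert} sends the latter to $27+18+11$ if $j=1$, and to $27+18+\ov{5}+5$ if $j=2$.

Lemma~\ref{insert} says that $g_{j-1}(d)=(1-dq^{N-a(j)})g_j(d)$. Applying this for $j=1,\dots,r$ and using Lemma~\ref{rotate} gives~\eqref{qdiff}.

\section{Evaluating $g(d)$}
\label{sec:eval}
One value of $g$ can be read off from the definition.

\begin{lemma}
\label{sign}
We have $g(-1)=1$.
\end{lemma}

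\begin{proof}
Conditions~\eqref{C1} and~\eqref{C2} do not involve $\chi_1$. Adding or erasing the overline on $\lambda_1$ therefore pairs off the non-empty admissible words, and the two words of a pair cancel at $d=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Iterating~\eqref{qdiff} $m$ times gives
\[
g(dq^{mN})=g(d)\prod_{j=1}^r(dq^{N-a(j)};q^N)_m.
\]
The left-hand side is congruent to $g(0)$ modulo $q^{mN}$. Letting $m\to\infty$ in $\Z[d][[q]]$, we get
\[
g(0)=g(d)\prod_{j=1}^r(dq^{N-a(j)};q^N)_\infty.
\]
Setting $d=-1$ and using Lemma~\ref{sign} yields $g(0)=\prod_{j=1}^r(-q^{N-a(j)};q^N)_\infty$, which is Andrews' theorem. Therefore
\[
g(d)=\prod_{j=1}^r\frac{(-q^{N-a(j)};q^N)_\infty}{(dq^{N-a(j)};q^N)_\infty}.
\]
In this product the numerators generate distinct overlined parts from $-A_N$, and the denominators generate arbitrary non-overlined parts from $-A_N$, each marked by $d$. So the coefficient of $d^kq^n$ is $F(-A_N;k,n)$.
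\end{proof}

\section{Conclusion}
The same argument gives the refinement proved in~\cite{Dousse3}. Attach to each part $x$ the additional weight $\prod_{a(j)\in S(x)}u_j$. The maps of Lemmas~\ref{rotate} and~\ref{sign} preserve the weight of a word, and that of Lemma~\ref{insert} multiplies it by $u_j$. The weighted generating function is therefore
\[
\prod_{j=1}^r\frac{(-u_jq^{N-a(j)};q^N)_\infty}{(du_jq^{N-a(j)};q^N)_\infty}.
\]
If a part $x$ is recorded as the integer $h(x)/N$ with colour $S(x)$, and the order of the primary colours is reversed, this becomes Dousse's theorem on coloured overpartitions. As she explains in~\cite[Section~2]{Dousse3}, that theorem also contains the overpartition version~\cite{Dousse1} of Andrews' first theorem.

Lemmas~\ref{rotate} and~\ref{insert} are bijective, but Lemma~\ref{sign} relies on cancellation. It would be interesting to replace this last step by an equally simple bijection.

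\end{document}
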